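# Magnetization plateaus in periodic spin-½ chains with planar exchange anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which periodic spin-½ chains with planar exchange anisotropy have a plateau in the ground state magnetization curve. The period, the nearest neighbour exchange tensors and the on-site fields are arbitrary, so the chain is in general not exactly solvable. We assume only that the coupling in the plane normal to the applied field vanishes on no bond and is anisotropic on at least one. We prove that the susceptibility is strictly positive at every field, unless rotations about the field axis turn the chain into an $XY$ chain with staggered anisotropy and staggered field. In this family, under an explicit condition, there is exactly one plateau, at zero magnetization, although the magnetization is not conserved.

&nbsp;

Periodic spin chains that conserve the magnetization often have plateaus in their zero temperature magnetization curves, at values restricted by the Oshikawa–Yamanaka–Affleck rule.$^{1}$ Much less is known without this conservation law. Derzhko$^{2}$ computed the magnetization of the transverse Ising chain with bonds of period 2, found no plateau, and attributed this to the nonconservation of $\sum_n s_n^z$. He also proposed to study the periodic anisotropic $XY$ chain. The Ising calculation was later carried to period 3,$^{3}$ and the absence of plateaus was observed numerically in anisotropic $XY$ chains of periods up to 8.$^{4}$ The effect of planar anisotropy on plateaus has also been discussed for interacting chains$^{5}$ and worked out for small clusters and an Ising–Heisenberg chain.$^{6}$ To our knowledge no criterion has been proved for general period, even for chains equivalent to free fermions. Below we prove a necessary and sufficient condition, which covers interacting chains as well. It settles the plateau question for the $XY$ chains proposed in Ref. 2, and it shows that nonconservation alone does not exclude a plateau.

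We consider the general nearest neighbour spin-½ Hamiltonian

$$
H=\sum_n\Big(\sum_{\mu,\mu'}J_n^{\mu\mu'}s_n^\mu s_{n+1}^{\mu'}+\sum_\mu\Omega_n^\mu s_n^\mu\Big)-hM,\qquad M=\sum_n s_n^z ,\tag{1}
$$

with $\mu,\mu'\in\{x,y,z\}$ and real coefficients of period $p$. Let $e(h)$ be the ground state energy per site of the infinite chain. It is concave, and the magnetization is $m=-de/dh$. We define the susceptibility by

$$
\chi(h)=\liminf_{\epsilon\to0}\frac{2e(h)-e(h+\epsilon)-e(h-\epsilon)}{\epsilon^2}.\tag{2}
$$

It equals $dm/dh$ wherever this derivative exists, and it vanishes inside a plateau.

Put $\sigma^\pm=s^x\pm is^y$ and $\sigma^z=2s^z$. The in-plane exchange on bond $n$ is $t_n\sigma_n^+\sigma_{n+1}^-+\Gamma_n\sigma_n^+\sigma_{n+1}^++\text{h.c.}$, where

$$
4t_n=J_n^{xx}+J_n^{yy}+i(J_n^{xy}-J_n^{yx}),\qquad 4\Gamma_n=J_n^{xx}-J_n^{yy}-i(J_n^{xy}+J_n^{yx}).
$$

We assume throughout that

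$$
|t_n|+|\Gamma_n|>0\ \text{ for all } n,\qquad t_n\Gamma_n\neq0\ \text{ for some } n.\tag{3}
$$

The first condition excludes, for example, isolated $XY$ dimers, which can have plateaus. The second is the meaning of planar anisotropy. If it fails, rotating suitable spins by $\pi$ about the $x$ axis removes all the $\Gamma_n$.

Our result is the following.

*Under assumption (3), $\chi(h)>0$ for every real $h$, unless site-dependent rotations about the $z$ axis bring (1) to the form*

$$
H=-2\sum_nI_n\Big[\big(1-(-1)^n\gamma\big)s_n^xs_{n+1}^x+\big(1+(-1)^n\gamma\big)s_n^ys_{n+1}^y\Big]+\sum_n\big(\Omega+(-1)^n\Delta-h\big)s_n^z\tag{4}
$$

*with periodic $I_n>0$, $\gamma>0$ and real $\Omega,\Delta$. For the chain (4), let $A_0$ be the symmetric tridiagonal matrix with zero diagonal and $(A_0)_{n,n+1}=-I_n$, and let*

$$
w=\min_{x\in\operatorname{spec}A_0}\big[\Delta^2+(1-\gamma^2)x^2\big].\tag{5}
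$$

*Then $m=0$ for $(h-\Omega)^2<w$, and $\chi(h)>0$ for $(h-\Omega)^2>w$. Thus the chain (1) has a plateau if and only if it is equivalent to (4) with $w>0$.*

In the original couplings, equivalence to (4) means that the in-plane fields vanish, all exchange components with an index $z$ vanish, and

$$
\Omega^z_{n+2}=\Omega^z_n,\qquad \Gamma_n\bar t_{n+1}+t_n\Gamma_{n+1}=0\quad\text{for all } n.\tag{6}
$$

Indeed, these conditions are unchanged by rotations about $z$, and they give (4) up to a global rotation once all $t_n$ are made real and nonpositive.

For the proof we fix $h$ with $\chi(h)=0$ and derive (4) in six steps. The first step turns the vanishing of $\chi$ into symmetries of a ground state. The second gives that state a strict positivity property. The next three use the two facts together to reduce the chain to free fermions, and the last solves the free fermion problem.

A local operator $O$ has *charge* $q$ if $[M,O]=qO$. We split the Hamiltonian by charge as $H=H_0+V+V^\dagger+P+P^\dagger$, where

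$$
\begin{aligned}
H_0&=\sum_n\Big[(t_n\sigma_n^+\sigma_{n+1}^-+\text{h.c.})+K_n\sigma_n^z\sigma_{n+1}^z+(\Omega_n^z-h)s_n^z\Big],\\
V&=\sum_n\sigma_n^+\big(f_n+\alpha_n\sigma_{n-1}^z+\beta_n\sigma_{n+1}^z\big),\qquad P=\sum_n\Gamma_n\sigma_n^+\sigma_{n+1}^+ .
\end{aligned}\tag{7}
$$

Here $K_n=J_n^{zz}/4$, while $V$ collects the in-plane fields and the $xz$, $zx$, $yz$, $zy$ couplings.

We say that a sum $R$ of terms of bounded range *preserves* a state $\omega$ of the infinite chain if $\omega([R,O])=0$ for all local $O$. Operators that preserve $\omega$ are closed under adjoints and, by the Jacobi identity, under commutators. A state preserved by $M$ is called *neutral*; it vanishes on all operators of nonzero charge.

By a *ground state* we mean a $p$-periodic state of minimal energy per site. One obtains such a state by averaging ground vectors of long open chains over shifts by multiples of $p$ and taking a limit point. No state whose period is a multiple of $p$ has lower energy per site. We write $e_0(h)$ for the ground state energy per site of $H_0$.

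(i) *We have $e(h)=e_0(h)$, and every neutral ground state of $H_0$ is preserved by $H_0$, $V$ and $P$.*

This is a quantum counterpart of the fact that classical spins are collinear with the field on a plateau.$^{7}$ Let $\omega$ be a ground state of $H$, with magnetization $m_\omega$ per site, and let $O$ be local and Hermitian. Choose a multiple $\ell$ of $p$ so large that no term of $H$ meets two shifts of $O$ by multiples of $\ell$. Apply all these shifts of $e^{isO}$ to $\omega$, and use the result as a trial state. For $|\epsilon|\le1$ this gives

$$
e(h+\epsilon)\le e(h)-\epsilon m_\omega+\frac1\ell\Big(s\,\omega(i[H,O])-s\epsilon\kappa+Cs^2\Big),\qquad \kappa=\omega(i[M,O]),\tag{8}
$$

with $C>0$ independent of $s$ and $\epsilon$. At $\epsilon=0$ we recover the standard fact that $H$ preserves its ground states. Taking $s=\epsilon\kappa/2C$ then gives $\chi(h)\ge\kappa^2/(2C\ell)$. Hence $\kappa=0$, and $\omega$ is neutral.

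In a neutral state $H$ and $H_0$ have the same energy, so $e(h)\ge e_0(h)$. Conversely, let $\omega_0$ be a neutral ground state of $H_0$; one exists by averaging over rotations. Using it as a trial state gives $e(h)\le e_0(h)$. So the two energies agree, and $\omega_0$ is a ground state of $H$. In the identity $\omega_0([H,O])=0$ we now take $O$ of charge $0$, $-1$ and $-2$. This proves (i).

From now on we work in a rotated frame, $\sigma_n^+\to e^{i\theta_n}\sigma_n^+$. We choose the differences $\theta_{n+1}-\theta_n$ to be $p$-periodic and such that $t_n=-I_n\le0$. Then $H_0$ remains periodic, and

$$
\Gamma_{n+p}=e^{i\varphi}\Gamma_n\tag{9}
$$

with a constant $\varphi$. Since $\theta_{n+p}-\theta_n$ is constant, a neutral state is periodic in one frame exactly when it is periodic in the other. Thus (i) holds in the new frame.

A *block* is a maximal set of consecutive sites joined by bonds with $I_n>0$. For a finite interval $\Lambda$, let $\rho(X,Y)$ be the elements of the reduced density matrix between configurations of up and down spins. Let $|X|$ be the number of up spins in $X$. We call $Z$ *allowed* if $\rho(Z,Z)>0$.

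(ii) *There is a ground state $\omega$ of $H_0$, invariant under independent rotations of the blocks about $z$, with the following property. For every $\Lambda$, all $\rho(X,Y)$ are nonnegative. Moreover, $\rho(X,Y)>0$ if $X$ and $Y$ can both be reached from one allowed configuration $Z$ by exchanging spins across bonds of $\Lambda$ with $I_n>0$.*

We start from the usual Perron–Frobenius argument.$^{8}$ On an open chain of $N$ sites, $H_0$ has nonpositive off-diagonal elements and conserves the magnetization of each block. It therefore has a normalized ground vector $\psi\ge0$ with definite block magnetizations. What we need is a lower bound uniform in $N$.

Write $H_0-E_N=H'+W$, where $E_N$ is the ground energy and $W$ consists of the terms that meet $\Lambda$. Then $\|W\|\le C$ with $C$ independent of $N$. The operator $H'$ acts outside $\Lambda$ and satisfies $H'\ge-C$ and $H'\psi=-W\psi$. For $\tau>0$ the vector $\psi'=e^{-\tau H'}\psi$ is nonnegative, and

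$$
\|\psi'-\psi\|\le\int_0^\tau\|e^{-sH'}W\psi\|\,ds\le e^{C\tau}-1 .
$$

Let $T=\sum I_n(\sigma_n^+\sigma_{n+1}^-+\text{h.c.})$, summed over the bonds inside $\Lambda$. It commutes with $H'$, and $-W\ge T-C\mathbb 1$ element by element. The exponential is elementwise monotone on matrices with nonnegative off-diagonal elements. Therefore

$$
\psi=e^{-\tau(H'+W)}\psi\ \ge\ e^{-C\tau}e^{\tau T}\psi'
$$

component by component. We insert this in $\rho_\psi(X,Y)=\sum_\xi\psi(X,\xi)\psi(Y,\xi)$, where $\xi$ runs over configurations outside $\Lambda$. Using $\sum_\xi\psi'(Z,\xi)^2\ge\frac12\rho_\psi(Z,Z)-\|\psi'-\psi\|^2$, we get

$$
\rho_\psi(X,Y)\ge e^{-2C\tau}\langle X|e^{\tau T}|Z\rangle\langle Y|e^{\tau T}|Z\rangle\Big[\tfrac12\rho_\psi(Z,Z)-(e^{C\tau}-1)^2\Big].\tag{10}
$$

This inequality is affine in $\rho_\psi$, so it survives the average over shifts and the limit that defines $\omega$. The two matrix elements of $e^{\tau T}$ are positive, and so is the bracket for small $\tau$. This proves (ii). The state $\omega$ is neutral, so (i) applies to it.

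(iii) *All $I_n$ are positive, and*

$$
\rho(X,Y)>0\quad\text{for every }\Lambda\text{ and all }X,Y\text{ with }|X|=|Y|.\tag{11}
$$

Suppose that some $I_n=0$, so that all blocks are finite. Then $P$ is a sum of parts $P_b$ internal to the blocks $b$ and of junction terms $\Gamma_n\sigma_n^+\sigma_{n+1}^+$. The latter are nonzero by (3). These parts all change the block magnetizations in different ways, and $\omega$ is invariant under block rotations. Hence each part preserves $\omega$ separately.

By (3) there is a block $b$ with $P_b\neq0$. Let $n$ be its last site, let $b'$ be the next block, and take $\Lambda=b\cup b'$. Then $\rho$ commutes with $P_b$, with $\sigma_n^+\sigma_{n+1}^+$ and with their adjoints. It therefore commutes with

$$
[\sigma_n^+\sigma_{n+1}^+,\sigma_n^-\sigma_{n+1}^-]=s_n^z+s_{n+1}^z .
$$

If $b$ or $b'$ were not fully polarized in an allowed configuration, exchanges inside that block could change $s_n^z+s_{n+1}^z$. By (ii) this would contradict the last commutation relation. So both blocks are polarized in every allowed configuration. Such configurations have distinct block magnetizations, so $\rho$ is diagonal. An operator commuting with $\rho$ thus maps allowed configurations to combinations of allowed ones.

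Take an allowed configuration, say with $b'$ down; the other case is symmetric. If $b$ is up, we apply $P_b^\dagger$. The result is nonzero, and $b$ must be polarized down in it. In either case the all-down configuration is allowed. Applying $\sigma_n^+\sigma_{n+1}^+$ to it gives an allowed configuration with exactly one up spin in $b$. This is impossible, since $b$ has at least two sites. Hence all $I_n>0$.

Next, some bond carries antiparallel spins with positive probability. Otherwise $\omega$ would be a mixture of the two polarized states. In such a mixture $\omega([P,\sigma_n^-\sigma_{n+1}^-\sigma_{n+3}^z])=\Gamma_n$, which contradicts (i) and (3).

By periodicity, a sufficiently long interval $\Lambda'\supset\Lambda$ then has an allowed configuration $Z$ with at least $|\Lambda|$ up spins and at least $|\Lambda|$ down spins. Extend $X$ and $Y$ to $\Lambda'$ by one and the same outer configuration, chosen so that both extensions have $|Z|$ up spins. By (ii) the matrix element between the extensions is positive, and it is a lower bound for $\rho(X,Y)$. This proves (11).

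(iv) *All $\Gamma_n$ are nonzero.*

Suppose that $\Gamma_0=0$, so that $\Gamma_{jp}=0$ for all $j$. Take $\Lambda=[1,3p]$. No term of $P$ crosses the boundary of $\Lambda$, so $\rho$ commutes with the restriction $P_\Lambda$.

Cut $\Lambda$ into pieces at all bonds with $\Gamma_n=0$. Let $X$ be up exactly on the second, fourth, sixth, … site of each piece. Then $P_\Lambda|X\rangle=0$. Let $j\ne k$ be the first sites of two pieces of length at least two, and obtain $Y$ from $X$ by raising these two spins. Within the pieces, $(j,j+1)$ and $(k,k+1)$ are the only adjacent pairs of up spins in $Y$. Let $Y_j$ and $Y_k$ result from lowering one pair or the other. Then

$$
0=\langle Y|\rho P_\Lambda|X\rangle=\langle Y|P_\Lambda\rho|X\rangle=\Gamma_j\,\rho(Y_j,X)+\Gamma_k\,\rho(Y_k,X).
$$

By (11), $\Gamma_k/\Gamma_j$ is real and negative. This cannot hold for all three pairs chosen from $j,j+p,j+2p$ with $j\le p$. This proves (iv).

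(v) *All $K_n$ vanish, and $V=0$.*

We first show that certain operators cannot preserve $\omega$. Fix $q\in\{4,5\}$. Consider sets $F$ of $q$ sites that contain four consecutive sites and omit at most one site of $[\min F,\max F]$. Let $R_F$ be the product of $\sigma^+$ over $F$, multiplied by $\sigma^z$ on the omitted site if there is one. We claim that

$$
R=\sum_Fr_FR_F\ \text{ preserves }\omega\quad\Longrightarrow\quad r_F=0\ \text{ for all }F.\tag{12}
$$

Fix $F$ and build a configuration $Y$ from left to right. It consists of two down spins, then $[\min F,\max F]$ with up spins exactly on $F$, then two down spins, then $k$ copies of $\uparrow\uparrow\downarrow$, and a final down spin. It occupies an interval $\Lambda$ of $3k+O(1)$ sites, and $|Y|=2k+q$.

Let $X$ be up on every third site of $\Lambda$ and on the two outermost sites at each end. This uses $k+O(1)$ up spins, so for large $k$ we can raise further spins until $|X|=2k$. Put $O=|X\rangle\langle Y|$.

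A term $R_{F'}$ that crosses the boundary of $\Lambda$ has a factor $\sigma^+$ on one of the two outermost sites. There $X$ is up and $Y$ is down, so $R_{F'}O=OR_{F'}=0$. For $F'\subset\Lambda$ we have $R_{F'}|X\rangle=0$, because $X$ has no four consecutive down spins. Also $\langle Y|R_{F'}=0$ unless $Y$ is up on all of $F'$, and this forces $F'=F$. Therefore

$$
\omega([R,O])=\pm r_F\,\rho(Y',X),
$$

where $Y'$ is $Y$ with the spins of $F$ lowered. Since $|Y'|=|X|$, (12) follows from (11).

We now produce operators of this type by double commutators. We use the Jordan–Wigner fermions,$^{9}$ for which $\sigma_n^+\sigma_{n+1}^-=c_n^\dagger c_{n+1}$ and

$$
P=\tfrac12\sum_{j,k}B_{jk}c_j^\dagger c_k^\dagger,\qquad B_{n,n+1}=-B_{n+1,n}=\Gamma_n,\qquad [P,c_j]=-\sum_kB_{jk}c_k^\dagger .
$$

Let $Q$ be any finite range sum of terms proportional to $c_j^\dagger c_k^\dagger$. These terms commute with each other, square to zero, and are products of factors $\sigma^+$ and $\sigma^z$. If $O$ is also such a product, each term of $Q$ commutes or anticommutes with $O$. Let $Q_O$ be the sum of the anticommuting terms whose product with $O$ is nonzero. Then

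$$
[Q,O]=2Q_OO,\qquad [Q,[Q,O]]=4Q_O^2\,O.\tag{13}
$$

Take first $Q=P$ and $O=\sigma_n^z\sigma_{n+1}^z$. Then $Q_O$ consists of the terms on bonds $n-1$ and $n+1$. The remaining terms of $H_0$ are bilinear in fermions, and their double commutator with $P$ vanishes because no bilinear has charge 4. Hence

$$
[P,[P,H_0]]=8\sum_nK_n\Gamma_{n-1}\Gamma_{n+1}\,\sigma_{n-1}^+\sigma_n^+\sigma_{n+1}^+\sigma_{n+2}^+ .\tag{14}
$$

This operator preserves $\omega$. By (12) and (iv), $K_n=0$.

To treat $V$ we take another operator that preserves $\omega$,

$$
Q=[P,[P,P^\dagger]]=\sum_{j,k}(B\bar BB)_{jk}c_j^\dagger c_k^\dagger=\sum_n\big(g'_n\,\sigma_n^+\sigma_{n+1}^++g_n\,\sigma_n^+\sigma_{n+1}^z\sigma_{n+2}^z\sigma_{n+3}^+\big).
$$

Here $g_n=2\Gamma_n\bar\Gamma_{n+1}\Gamma_{n+2}\neq0$, and the values of $g'_n$ play no role. For the three kinds of terms in $V$, the sum $Q_O$ consists of the terms with the following coefficients:

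- $g_{n-2}$ and $g_{n-1}$, for $O=\sigma_n^+$;
- $g_{n-1}$, $g_{n+1}$ and $g'_{n+1}$, for $O=\sigma_n^+\sigma_{n+1}^z$;
- $g_{n-4}$, $g_{n-2}$ and $g'_{n-2}$, for $O=\sigma_{n-1}^z\sigma_n^+$.

Every product in $Q_O^2$ that involves a $g'$ term contains some $\sigma^+$ twice and vanishes. Thus (13) gives

$$
\begin{aligned}
[Q,[Q,V]]=8\sum_n\big(&\pm f_n\,g_{n-2}g_{n-1}\,\sigma_{n-2}^+\sigma_{n-1}^+\sigma_n^+\sigma_{n+1}^+\sigma_{n+2}^+\\
&\pm\beta_n\,g_{n-1}g_{n+1}\,\sigma_{n-1}^+\sigma_n^+\sigma_{n+1}^+\sigma_{n+2}^+\sigma_{n+3}^z\sigma_{n+4}^+\\
&\pm\alpha_n\,g_{n-4}g_{n-2}\,\sigma_{n-4}^+\sigma_{n-3}^z\sigma_{n-2}^+\sigma_{n-1}^+\sigma_n^+\sigma_{n+1}^+\big).
\end{aligned}\tag{15}
$$

All the sets $F$ that occur here are distinct. By (12), $f_n=\alpha_n=\beta_n=0$, and (v) is proved.

(vi) *The chain has the form (4).*

Up to a constant we now have $H_0=\sum A_{jk}c_j^\dagger c_k$. Here $A$ is the periodic symmetric tridiagonal matrix with $A_{nn}=\Omega_n^z-h$ and $A_{n,n+1}=-I_n$. Its spectrum is absolutely continuous and consists of finitely many bands. Let $S=\operatorname{sgn}A$. The Fermi sea, with $\langle c_j^\dagger c_k\rangle=\frac12(1-S)_{jk}$, is a neutral ground state of $H_0$. By (i) it is preserved by $P$. Since $\langle[P,c_jc_k]\rangle=\frac12(BS+SB)_{jk}$, we obtain

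$$
BS+SB=0.\tag{16}
$$

As $B\ne0$, we have $S\neq\pm1$, so $A$ has spectrum on both sides of zero.

We shall read (16) far from the diagonal, using the following standard facts on periodic Jacobi matrices.$^{10}$ For $z$ outside the spectrum, the difference equation $(A-z)\psi=0$ has independent solutions $u$ and $v$ that decay at $-\infty$ and $+\infty$ respectively. They can be normalized so that

$$
(A-z)^{-1}_{jk}=u_jv_k\ \ (j\le k),\qquad v_{k+p}=\zeta(z)v_k,\qquad \ln\zeta(z)=\text{const}-p\int\ln(z-x)\,\nu(x)\,dx .\tag{17}
$$

Here $\nu$ is the density of states. One has $|\zeta|<1$ off the spectrum and $|\zeta|=1$ on it. At an interior point of the spectrum, closed gaps included, $\nu>0$ and the functions $\zeta$ and $u_jv_k$ continue analytically from the upper half plane. At such a point $u_jv_k$ is a positive multiple of $i\bar v_jv_k$, and $\operatorname{Re}v$ and $\operatorname{Im}v$ are independent solutions.

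For any real $E$ with $\operatorname{sgn}(A-E)=S$, fixed $j,k$ and large $L$, we have

$$
S_{j,k+Lp}=\frac2\pi\operatorname{Re}\int_0^\infty\zeta(E+iy)^L\,(u_jv_k)(E+iy)\,dy .\tag{18}
$$

By (17), $|\zeta(E+iy)|$ is strictly decreasing in $y$ and is $O(y^{-p})$, while $u_jv_k$ grows at most polynomially. So the integral is dominated by small $y$ as $L\to\infty$. There are two cases.

Suppose that zero lies in the closure of an open gap. As in the classical analysis of density matrices of band insulators,$^{11}$ we take $E$ at the minimum of $|\zeta|$ in that gap. There $\zeta$ is real and $\zeta'(E)=0$, and (17) gives $(\ln\zeta)''(E)>0$. Laplace's method yields

$$
S_{j,k+Lp}=c\,L^{-1/2}\zeta(E)^L\big(\Phi_{jk}+o(1)\big),\qquad \Phi=u\otimes v,\tag{19}
$$

with $c\ne0$ independent of $j$ and $k$.

Otherwise zero is an interior point of the spectrum, and we take $E=0$. Then $\zeta(iy)=\zeta(0)\exp(-\pi p\nu(0)y+O(y^2))$. Along any sequence of $L$ with $\zeta(0)^L\to1$, (18) gives

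$$
S_{j,k+Lp}=c\,L^{-1}\big(\Phi_{jk}+o(1)\big),\qquad \Phi=v'\otimes v''-v''\otimes v',\tag{20}
$$

where $v'=\operatorname{Re}v$, $v''=\operatorname{Im}v$ and $c\neq0$.

By recurrence of torus rotations, we can let $L\to\infty$ so that $e^{iL\varphi}\to1$ and, in the second case, also $\zeta(0)^L\to1$. In view of (9), the element $(j,k+Lp)$ of (16) then gives $B\Phi+\Phi B=0$.

In the first case this reads $Bu\otimes v=u\otimes Bv$. Hence $Bu=\lambda u$ and $Bv=\lambda v$ with the same $\lambda$. In the second case it reads

$$
Bv'\otimes v''-Bv''\otimes v'-v'\otimes Bv''+v''\otimes Bv'=0 .
$$

Reducing the first factor modulo the span of $v'$ and $v''$ shows that $B$ preserves this span. Write $Bv'=\lambda_{11}v'+\lambda_{21}v''$ and $Bv''=\lambda_{12}v'+\lambda_{22}v''$. The equation becomes

$$
(\lambda_{11}-\lambda_{22})(v'\otimes v''+v''\otimes v')+2\lambda_{21}\,v''\otimes v''-2\lambda_{12}\,v'\otimes v'=0 .
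$$

So in both cases $B$ acts as a scalar $\lambda$ on the whole two-dimensional space of solutions of $(A-E)\psi=0$.

Restricted to the sites $n-1,n,n+1$, these solutions fill the kernel of row $n$ of $A-E$. Row $n$ of $B-\lambda$ is therefore a multiple $d_n$ of that row:

$$
\Gamma_n=-d_nI_n,\qquad \Gamma_{n-1}=d_nI_{n-1},\qquad -\lambda=d_n(\Omega_n^z-h-E).\tag{21}
$$

The first two relations give $d_{n+1}=-d_n\neq0$. Hence $\Gamma_n=(-1)^n\gamma I_n$ and $\Omega_n^z=\Omega+(-1)^n\Delta$. A global rotation about $z$ makes $\gamma$ positive, and we have arrived at (4).

It remains to examine the chain (4) itself. On an open chain of even length its ground energy is $-\frac12\operatorname{Tr}|A+B|$, where the trace is the sum of singular values.$^{9}$ With $D=\operatorname{diag}((-1)^n)$ and $\eta=\Omega-h$ we have

$$
A=\eta+\Delta D+A_0,\qquad B=-\gamma DA_0 .
$$

On this chain $A_0$ is invertible and anticommutes with $D$. For each pair $\pm x$ of its eigenvalues, $A+B$ therefore has a $2\times2$ block

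$$
\begin{pmatrix}\eta+\Delta&(1-\gamma)x\\(1+\gamma)x&\eta-\Delta\end{pmatrix}.
$$

The squared sum of the singular values of a real $2\times2$ matrix is the sum of its squared elements plus twice the modulus of its determinant. Here it equals $4\max\{x^2+\Delta^2,\ \gamma^2x^2+\eta^2\}$. If $\nu_0$ is the density of states of $A_0$, we obtain

$$
e(h)=-\frac12\int\sqrt{\max\big\{x^2+\Delta^2,\ \gamma^2x^2+(h-\Omega)^2\big\}}\;\nu_0(x)\,dx .\tag{22}
$$

For $(h-\Omega)^2<w$ the first entry is the larger one on the entire spectrum. Then $e$ is constant and $m=0$. For $(h-\Omega)^2>w$ the second entry is the larger one on a set of positive $\nu_0$ measure. Since $e_0(h)$ is given by (22) with $\gamma=0$, we then have $e(h)<e_0(h)$, and (i) shows that $\chi(h)>0$. This completes the proof.

Two cases of (22) are particularly simple. For dimerized bonds $I_n=I(1+(-1)^n\delta)$ with $0<\delta<1$, the spectrum of $A_0$ is $2I\delta\le|x|\le2I$. If $\Delta=0$ and $\gamma<1$, the plateau is

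$$
|h-\Omega|<2I\delta\sqrt{1-\gamma^2}.
$$

A staggered anisotropy thus only narrows the plateau $|h-\Omega|<2I\delta$ of the isotropic chain. In contrast, an arbitrarily weak uniform anisotropy violates (6) and removes it. The second case is $\gamma=1$, the compass chain, which has the plateau $|h-\Omega|<|\Delta|$ for any periodic bonds.

For period 2, Eq. (22) is contained in known exact solutions.$^{12,13}$ For uniform bonds, the staggered operator $P$ is a known generator of the Onsager algebra of the isotropic chain.$^{14}$ The new point is that the family (4) exhausts all plateaus in the class (1), (3).

In summary, we have classified the magnetization plateaus of periodic nearest neighbour spin-½ chains that satisfy (3). The susceptibility is positive at every field, and the magnetization is strictly increasing, in each of the following cases:

- every transverse Ising chain with nonzero bonds, of any period and with any on-site fields;
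- every $XY$ chain with nonzero bonds and a common nonzero anisotropy parameter;
- every chain in the class with a nonzero $zz$, $xz$ or $yz$ coupling or an in-plane field.

Plateaus survive only in the staggered $XY$ chains (4) with $w>0$. We have not treated aperiodic chains, higher spins, or chains whose planar exchange is isotropic and whose axial symmetry is broken only by $V$.

&nbsp;
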